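\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hH}{\widehat H}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\dist}{\operatorname{dist}}

\title[The disc formula for plurisubharmonic subextensions]{A short proof of the disc formula \\ for plurisubharmonic subextensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, elementary proof of the disc formula of L\'arusson and Poletsky for the largest plurisubharmonic subextension, under each of their two hypotheses, for domains in Stein manifolds.  We minimise the Poisson functional over the discs that are centre-homotopic to $f(z^k)$ for some $k$, and show that the result is locally a plurisubharmonic function of the centre of $f$.  Poletsky's theorem on plurisubharmonic minorants is not used; it comes out as a special case.
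\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
A disc formula turns the supremum that defines an extremal plurisubharmonic function into an infimum over analytic discs.  The prototype is Poletsky's theorem: the largest plurisubharmonic minorant of an upper semicontinuous function $\phi$ is found at each point by minimising the boundary average of $\phi$ over the discs centred there (\cite{Poletsky1991}, \cite{BuSchachermayer1992}; for manifolds, \cite{LarussonSigurdsson1998}, \cite{Rosay2003a}).  L\'arusson and Poletsky \cite{LarussonPoletsky2013} considered a function $\phi$ given only on a subdomain $W$ of a domain $X$ in a Stein manifold, and discs in $X$ whose boundaries stay in $W$.  They proved that the infimum is the largest plurisubharmonic subextension of $\phi$ under either of two topological conditions on the space of such discs, and showed that some condition is needed.  Their formula was applied to projective hulls in \cite{Magnusson2014}.  A different sufficient condition is given in \cite{Drnovsek2012}, and a variant with unconstrained boundaries in \cite{Djire2014}.

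The proof in \cite{LarussonPoletsky2013} applies Poletsky's theorem to an auxiliary envelope, and then goes through the construction behind that theorem a second time to move the boundaries of the discs into $W$.  Under the second condition it also calls on Mergelyan's theorem and on Rad\'o's theorem about the convergence of Riemann maps.  We prove the same results (Theorems \ref{t:first}, \ref{t:second}, and \ref{t:stein}) without any of these three theorems.  In affine space, our tools are Weierstrass approximation, the Schwarz lemma, and Fatou's lemma.

The point is that the construction need only be done once, and only over small linear discs, if we keep track of the homotopy class of the disc that it produces.  Given a family of discs $F(w)$, $|w|\leq 1$, whose centres depend holomorphically on $w$, we look at the nearly holomorphic maps
\[ w\mapsto F(sw)(w^k), \qquad |s|\leq 1. \]
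Averaging over $|s|=1$ gives the required integral estimate, and moving $s$ to $0$ identifies the homotopy class.  This yields a local plurisubharmonicity statement that holds for every pair $W\subset X$ (Lemma \ref{l:main}).  The two conditions then serve to make the local functions into a global subextension.

The substitution of $w^k$, the choice of almost extremal discs over small arcs, and the averaging over rotations are standard.  They go back to \cite{Poletsky1991} and \cite{BuSchachermayer1992}; see also \cite{ForstnericGlobevnik1992}, \cite{LarussonSigurdsson1998}, and (\cite{DrnovsekForstneric2012}, Lemma 3.1).  Nearly holomorphic discs were used in this subject by Rosay \cite{Rosay2003b}.  From \cite{LarussonPoletsky2013} we take the notion of centre-homotopy, the idea of moving the centre by an automorphism in Lemma \ref{l:component}, and the use of a tubular neighbourhood for Stein manifolds.  A related equivalence relation on discs appears in J\"oricke's work on envelopes of holomorphy \cite{Joricke2009}.  What we believe to be new is the functional $\hH$ below, the control of the homotopy class that makes it plurisubharmonic, and the elementary proof of Lemma \ref{l:component}.

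\section{The disc formula in affine space}

\noindent
We keep the notation of \cite{LarussonPoletsky2013}.  Thus $\D$ is the open unit disc, $\T$ is its boundary, and $\lambda$ is the rotation-invariant probability measure on $\T$.  Given domains $W\subset X$ in a complex manifold, $\A_X^W$ is the space of continuous maps $f:\overline\D\to X$ that are holomorphic on $\D$ and satisfy $f(\T)\subset W$, with the topology of uniform convergence.  The {\it centre} of $f$ is $f(0)$.  For an upper semicontinuous function $\phi:W\to[-\infty,\infty)$, put
\begin{gather*}
H(f)=\int_\T\phi\circ f\,d\lambda, \qquad E\phi(x)=\inf\{H(f):f\in\A_X^W,\ f(0)=x\}, \\
S\phi=\sup\{u\in\PSH(X):u|W\leq\phi\}.
\end{gather*}
The constant $-\infty$ counts as plurisubharmonic.  The sub-mean value inequality gives $S\phi\leq E\phi$.  To prove the disc formula $S\phi=E\phi$, it is therefore enough to find
\begin{equation} \label{e:goal}
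u\in\PSH(X) \quad\text{with}\quad u\geq E\phi \ \text{ on } X \quad\text{and}\quad u\leq\phi \ \text{ on } W,
\end{equation}
for then $S\phi\leq E\phi\leq u\leq S\phi$.

Two discs $f,g\in\A_X^W$ are {\it centre-homotopic}, written $f\sim g$, if they are joined by a path in $\A_X^W$ along which the centre is constant.  One calls $X$ a {\it schlicht disc extension} of $W$ if there are an open cover $(U_\nu)$ of $X$ and continuous maps $\beta_\nu:U_\nu\to\A_X^W$ with $\beta_\nu(x)(0)=x$, such that the following hold.
\begin{itemize}
\item[(S)]  $\beta_\nu(x)\sim\beta_\mu(x)$ whenever $x\in U_\nu\cap U_\mu$.
\item[(N)]  One of the sets $U_\mu$ is $W$, and the corresponding $\beta_\mu$ sends each point to the constant disc at that point.
\end{itemize}

For the rest of this section, $W\subset X$ are domains in $\C^n$ and $\phi:W\to[-\infty,\infty)$ is upper semicontinuous.  Let $A$ be the Banach space of continuous maps $\overline\D\to\C^n$ that are holomorphic on $\D$, with the supremum norm, and let $A_0$ be the subspace of maps vanishing at $0$.  We identify vectors in $\C^n$ with constant maps.  The set $\A=\A_X^W$ is open in $A$.  By Fatou's lemma, $H$ is upper semicontinuous on $\A$, so it is bounded above on compact subsets of $\A$.

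For $k\geq 1$, write $f^{[k]}(z)=f(z^k)$.  Then $H(f^{[k]})=H(f)$, and $f\sim g$ implies $f^{[k]}\sim g^{[k]}$.  For $f\in\A$, define
\[ \hH(f)=\inf\{H(g): g\sim f^{[k]} \text{ for some } k\geq 1\}. \]
Directly from the definition, $\hH$ is constant on centre-homotopy classes, $\hH(f)\leq\hH(f^{[k]})$ for all $k$, and
\begin{equation} \label{e:sandwich}
E\phi(f(0))\leq\hH(f)\leq H(f).
\end{equation}

\begin{lemma} \label{l:main}
For every $f\in\A$, there is a plurisubharmonic function $u_f$ on a neighbourhood of $f(0)$ in $\C^n$ such that $\hH(g)=u_f(g(0))$ for all $g\in\A$ sufficiently close to $f$.
\end{lemma}

The first disc formula (\cite{LarussonPoletsky2013}, Theorem 3) follows at once, so we give it ahead of the proof of the lemma.

\begin{theorem} \label{t:first}
If $X$ is a schlicht disc extension of $W$, then $S\phi=E\phi$.
\end{theorem}

\begin{proof}
Set $u(x)=\hH(\beta_\nu(x))$ for $x\in U_\nu$.  The function $u$ is well defined by (S) and plurisubharmonic by Lemma \ref{l:main}.  By (\ref{e:sandwich}) and (N), it satisfies (\ref{e:goal}).
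\end{proof}

\begin{proof}[Proof of Lemma \ref{l:main}]
Take an open ball in $A$ about $f$ that lies in $\A$.  If $g$ is in this ball, then so is $f+g(0)-f(0)$, and the segment between these two discs is a centre-homotopy.  We can therefore take $u_f(x)=\hH(f+x-f(0))$.  It remains to show that $\hH$ is upper semicontinuous and that
\begin{equation} \label{e:submean}
\hH(f)\leq\int_\T\hH(f+wa)\,d\lambda(w)
\end{equation}
whenever $f\in\A$ and $a\in\C^n$ are such that $f+wa\in\A$ for all $w\in\overline\D$.  We first prove an inequality for continuous families of discs, and then apply it to almost extremal families.

\smallskip\noindent
{\it Step 1.}  Let $F:\overline\D\to\A$ be continuous, and suppose that the centre $h(w)=F(w)(0)$ is holomorphic on $\D$.  We claim that
\begin{equation} \label{e:family}
\hH(F(0))\leq\int_\T H\circ F\,d\lambda.
\end{equation}

By a partition of unity and the Weierstrass approximation theorem, the map $F-h:\overline\D\to A_0$ is a uniform limit of polynomials $P_j$ in $w$ and $\bar w$ with coefficients in $A_0$.  For large $j$, the map $F_j=h+P_j$ takes values in $\A$, and $F_j(0)\sim F(0)$ along a segment.  By Fatou's lemma, $\limsup\int_\T H\circ F_j\,d\lambda\leq\int_\T H\circ F\,d\lambda$.  So we may assume that
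\[ F(w)=h(w)+\sum_{p,q=0}^N w^p\bar w^q\,c_{pq}, \qquad c_{pq}\in A_0. \]
For $k>N$ and $s,w\in\overline\D$, put
\[ g_s(w)=h(sw)+\sum_{p,q=0}^N s^p\bar s^q\,w^{p-q}\,c_{pq}(w^k). \]
Since $c_{pq}(w^k)$ vanishes to order at least $k$ at $0$, the map $s\mapsto g_s$ is continuous from $\overline\D$ to $A$, and every $g_s$ has centre $h(0)$.  Moreover, $g_0=F(0)^{[k]}$.  From $w^p\bar w^q=w^{p-q}|w|^{2q}$ and the Schwarz lemma we get
\[ |g_s(w)-F(sw)(w^k)|\leq |w|^{k-N}(1-|w|^{2N})\sum_{p,q}\lVert c_{pq}\rVert. \]
The right-hand side vanishes on $\T$ and tends to $0$ uniformly on $\overline\D$ as $k\to\infty$.  The points $F(sw)(w^k)$ lie in a compact subset of $X$ that does not depend on $k$, and they lie in $W$ when $w\in\T$.  Hence we can fix $k$ so large that $g_s\in\A$ for all $s\in\overline\D$.  Then $g_s\sim g_0=F(0)^{[k]}$, so
\[ \hH(F(0))\leq H(g_s)=\int_\T\phi\big(F(sw)(w^k)\big)\,d\lambda(w). \]
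Integrate over $s\in\T$ and use Fubini's theorem and the substitution $t=sw$.  The right-hand side becomes $\int_\T H(F(t)^{[k]})\,d\lambda(t)=\int_\T H\circ F\,d\lambda$, which proves (\ref{e:family}).

\smallskip\noindent
{\it Step 2.}  For $f\in\A$ and $b\in\R$, the inequality $\hH(f)<b$ means that there are $k\geq 1$ and a path $\gamma:[0,1]\to A_0$ starting at $0$ such that
\begin{equation} \label{e:witness}
f^{[k]}+\gamma([0,1])\subset\A \qquad\text{and}\qquad H(f^{[k]}+\gamma(1))<b.
\end{equation}
For fixed $k$ and $\gamma$, this is an open condition on $(f,b)$, so $\hH$ is upper semicontinuous.  Note also that (\ref{e:witness}) is preserved when $k$ and $\gamma(t)$ are replaced by $kl$ and $\gamma(t)^{[l]}$ for any $l\geq 1$.

Let $f$ and $a$ be as in (\ref{e:submean}), and let $v:\C\to\R$ be continuous with $v(w)>\hH(f+wa)$ for $w\in\T$.  By upper semicontinuity, (\ref{e:submean}) will follow if we show that $\hH(f)\leq\int_\T v\,d\lambda$.  By compactness, $\T$ is covered by the interiors $B_j^\circ$ of closed round discs $B_1,\dots,B_m\subset\C\setminus\{0\}$, each with a pair $(k_j,\gamma_j)$ that satisfies (\ref{e:witness}) for $(f+wa,v(w))$ for all $w\in B_j$.  Passing to a common multiple, we may take all the $k_j$ equal to one number $k$.  The open sets $D_j=B_j^\circ\setminus(B_1\cup\dots\cup B_{j-1})$ are mutually disjoint and cover all but finitely many points of $\T$.  For $i\geq 1$ and $w\in\overline\D$, let
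\[ F_i(w)=f^{[k]}+wa+\sum_{j=1}^m\gamma_j\big(\min\{1,\,i\dist(w,\C\setminus D_j)\}\big). \]
The $j$-th term of the sum vanishes outside $D_j$.  Hence, by (\ref{e:witness}), the continuous maps $F_i$ take their values in a compact subset of $\A$ that does not depend on $i$.  The centre of $F_i(w)$ is $f(0)+wa$, and $F_i(0)=f^{[k]}$.  If $w\in D_j\cap\T$, then $F_i(w)=f^{[k]}+wa+\gamma_j(1)$ for large $i$, so $H(F_i(w))<v(w)$.  Now Step 1 and Fatou's lemma give
\[ \hH(f)\leq\hH(f^{[k]})\leq\limsup_{i\to\infty}\int_\T H\circ F_i\,d\lambda\leq\int_\T v\,d\lambda. \qedhere \]
\end{proof}

For the second disc formula (\cite{LarussonPoletsky2013}, Theorem 4), we need a substitute for the constant discs supplied by (N).

\begin{lemma} \label{l:component}
Let $\B$ be a connected component of $\A$, let $p\in W$, and let $b>\phi(p)$.  Then there is $g\in\B$ with $g(0)=p$ and $H(g)<b$.
\end{lemma}

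\begin{proof}
We first show that the nonempty set $Q=\{f(1):f\in\B\}$ is all of $W$.  Let $f\in\B$, $q=f(1)$, and $|a|<\dist(q,\C^n\setminus W)$, and consider
\[ f_t(z)=f(z)+t\Big(\frac{1+z}2\Big)^m a, \qquad t\in[0,1]. \]
On a neighbourhood of $1$ in $\overline\D$ that does not depend on $t$ or $m$, the values of $f_t$ lie in $W$.  Outside that neighbourhood, $f_t\to f$ uniformly as $m\to\infty$.  So for large $m$, $(f_t)$ is a path in $\A$, and $q+a=f_1(1)\in Q$.  Thus $Q$ contains the ball of radius $\dist(q,\C^n\setminus W)$ about each of its points $q$.  It is therefore open and closed in $W$, and $Q=W$.

Choose $f\in\B$ with $f(1)=p$.  For $r\in[0,1)$, let $\alpha_r(z)=(z+r)/(1+rz)$ and
\[ g_r=f\circ\alpha_r+p-f(r), \]
so that $g_r(0)=p$.  The discs $f\circ\alpha_r$ form a path in $\B$, and they map $\overline\D$ and $\T$ onto the same sets as $f$ does.  Since $f(r)\to p$, for $r$ near $1$ the segment from $f\circ\alpha_r$ to $g_r$ lies in $\A$, so $g_r\in\B$, and $g_r(\T)$ lies in a fixed compact subset of $W$.  As $r\to 1$, we have $g_r\to p$ pointwise on $\T\setminus\{-1\}$.  By Fatou's lemma, $\limsup H(g_r)\leq\phi(p)<b$.
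\end{proof}

\begin{theorem} \label{t:second}
Let $\B$ be a connected component of $\A_X^W$ such that
\begin{enumerate}
\item[(i)]  every point of $X$ is the centre of a disc in $\B$, and
\item[(ii)]  discs in $\B$ with a common centre are centre-homotopic.
\end{enumerate}
Then $S\phi=E\phi$.
\end{theorem}

\begin{proof}
By (i) and (ii), the formula $u(f(0))=\hH(f)$, $f\in\B$, defines a function $u$ on $X$.  Since $\B$ contains the small translates of its elements, $u$ is plurisubharmonic by Lemma \ref{l:main}.  By (\ref{e:sandwich}) and Lemma \ref{l:component}, it satisfies (\ref{e:goal}).
\end{proof}

\section{The disc formula in Stein manifolds}

\noindent
Neither lemma places any condition on the pair $W\subset X$, so both can be applied to a tubular neighbourhood.  We use two classical facts: every connected Stein manifold is biholomorphic to a closed complex submanifold $M$ of some $\C^n$, and such a submanifold has an open neighbourhood $\Omega$ with a holomorphic retraction $\rho:\Omega\to M$ (\cite{GunningRossi1965}, VII.C and VIII.C).

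\begin{theorem} \label{t:stein}
Let $W\subset X$ be domains in a Stein manifold.  Suppose that $X$ is a schlicht disc extension of $W$, or that $\A_X^W$ has a connected component $\B$ satisfying {\rm (i)} and {\rm (ii)}.  Then $S\phi=E\phi$ for every upper semicontinuous $\phi:W\to[-\infty,\infty)$.
\end{theorem}

\begin{proof}
We may assume that $X\subset M\subset\C^n$ as above.  Let $W'\subset X'$ be the components of $\rho^{-1}(W)$ and $\rho^{-1}(X)$ that contain $W$ and $X$, respectively.  Form $H$ and $\hH$ on $\A'=\A_{X'}^{W'}$ using the function $\phi\circ\rho$.  The map $g\mapsto\rho\circ g$ is a continuous retraction of $\A'$ onto $\A_X^W$.  It preserves $H$, and it preserves the centre of $g$ when that lies in $X$.  Hence (\ref{e:sandwich}) holds for $f\in\A_X^W$, with $E\phi$ still denoting the envelope over $\A_X^W$.

In the first case, set $u=\hH\circ\beta_\nu$ on $U_\nu$, which is consistent by (S).  By Lemma \ref{l:main}, $u$ is locally the restriction to $X$ of a plurisubharmonic function on an open subset of $\C^n$, so $u\in\PSH(X)$.  By (N), $u\leq\phi$ on $W$.

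In the second case, set $u(f(0))=\hH(f)$ for $f\in\B$.  As $x$ ranges over a small connected neighbourhood of $f(0)$ in $X$, the disc $\rho\circ(f+x-f(0))$ has centre $x$, depends continuously on $x$, and equals $f$ at $x=f(0)$, so it lies in $\B$.  Again $u\in\PSH(X)$ by Lemma \ref{l:main}.  For $p\in W$ and $b>\phi(p)$, Lemma \ref{l:component} gives a disc $g$ in the component of $\A'$ containing $\B$, with $g(0)=p$ and $H(g)<b$.  The retraction maps that component onto $\B$, so $u(p)\leq H(\rho\circ g)<b$.  Thus $u\leq\phi$ on $W$.

In both cases, $u$ satisfies (\ref{e:goal}).
\end{proof}

When $W=X$, the constant discs satisfy (S) and (N), and Theorem \ref{t:stein} is Poletsky's theorem for domains in Stein manifolds.  In general, the proof gives a little more than the disc formula, because it shows that $S\phi=u$.  To compute $S\phi(x)$, it thus suffices to use the discs centre-homotopic to $f^{[k]}$, $k\geq 1$, for a single disc $f$, namely $\beta_\nu(x)$ or any disc in $\B$ with centre $x$.  The question raised in \cite{LarussonPoletsky2013}, whether the Stein assumption can be dropped, is not addressed by our argument.

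\end{document}
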